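# Maximum likelihood estimation of a monotone spectral density with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analogue of the Grenander estimator for a stationary Gaussian time series: the maximizer of the exact likelihood over all nonincreasing spectral densities. We prove finite-sample bounds that assume no smoothness, boundedness or regular variation. The estimator is minimax optimal, with no logarithmic loss, for every strength of long memory and for dynamic ranges up to $\exp(n/\log^3 n)$. When the dynamic range is polynomial in $n$, its relative error is controlled to within a polylogarithmic number of Fourier frequencies of a pole, a zero or a jump. We also find the limit at frequency zero of the isotonized periodogram, which answers a question of Balabdaoui, Jankowski, Pavlides, Seregin and Wellner.

## 1. Introduction and Main Results

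Let $X=(X_1,\dots,X_n)^\top$, $n\ge3$, be observations of a centred stationary Gaussian sequence with a nonincreasing spectral density $f_0$. We measure frequency in units of $\pi$, so that $X\sim N(0,T(f_0))$, where
$$T(g)=\Big(\int_{[0,1]}\cos(\pi(j-k)x)\,g(dx)\Big)_{j,k\le n}.$$
Let $\mathcal G$ consist of the nonzero, nonnegative, nonincreasing, integrable functions on $(0,1]$, each with an optional atom at $0$. The atom is the limit of ever narrower peaks. For $x>0$, $g(x)$ denotes the right-continuous density. The *maximum likelihood estimator* $\hat f_n$ is any measurable minimizer over $\mathcal G$ of
$$L(g)=\Lambda(g)+Q(g),\qquad \Lambda(g)=\log\det T(g),\quad Q(g)=X^\top T(g)^{-1}X .$$
It has no tuning parameter.

For a monotone probability density, Birgé (1989) gave finite-sample bounds for the Grenander estimator, and Woodroofe and Sun (1993) showed that it is inconsistent at zero. Balabdaoui et al. (2011) found its growth, its local limit and its relative error at a regularly varying pole. One of their stated motives was to understand the same questions for spectral densities, where a pole means long memory. They left that case open.

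The closest work on spectra is by Anevski and Soulier (2011). They obtain limit laws at a fixed interior frequency for the isotonized periodogram under short memory, and for the isotonized log-periodogram under a power-law pole. Dahlhaus and Polonik (2006) give rates for nonparametric Whittle estimators of bounded spectra. Berg and Song (2023) treat shape-constrained least squares for geometrically ergodic reversible chains. The exact likelihood under long memory is understood in parametric models (Dahlhaus, 1989), and for priors on a power-law pole times a smooth factor (Rousseau, Chopin and Liseo, 2012). We know of no earlier risk bound for $\hat f_n$.

The difficulty is that $L$ is neither convex nor a sum over frequencies, so $\hat f_n$ has no concave majorant formula. Passing to the periodogram restores the formula but introduces leakage (Dahlhaus, 1988). Already for $X_j=\epsilon_j+\epsilon_{j-1}$, the mean of the periodogram is $f_0(x)-2n^{-1}\cos\pi x$, which exceeds $2f_0$ on an interval of length of order $n^{-1/2}$. We ask three questions.

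- **Q1.** How accurate is $\hat f_n$ under monotonicity alone, and can any estimator do better?
- **Q2.** How close to a singularity does its relative error remain small?
- **Q3.** For the isotonized periodogram, what replaces the Poisson limit at zero of the density case?

Our global loss is
$$\mathcal B(g,f)=\Lambda\big(\tfrac{g+f}2\big)-\tfrac12\Lambda(g)-\tfrac12\Lambda(f)=\sum_{i=1}^n\log\cosh\big(\tfrac12\log a_i\big),$$
where the $a_i$ are the eigenvalues of $T(f)^{-1}T(g)$. Thus $\mathcal B$ measures the relative error of the whole covariance matrix, and $e^{-\mathcal B/2}$ is the Hellinger affinity of the two laws of $X$. Let $\kappa_n$ be the condition number of $T(f_0)$, write $|\cdot|$ for Lebesgue measure, and put
$$V=\log(n\kappa_n),\qquad S(f_0)=\int_{\mathbb R}\big|\{x:|\log f_0(x)-\sigma|\le1\}\big|^{1/3}\,d\sigma .$$
Section 4 shows that $V=O(\log n)$ and $S(f_0)<\infty$ whatever the pole at $0$, provided $f_0$ vanishes at most to finite order at $1$. Throughout, $C$ and $c$ denote positive absolute constants whose values may change.

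**Theorem 1.1.** *A minimizer $\hat f_n$ exists almost surely. Suppose $V\le n$, and let*
$$r_n=\min\big\{n^{1/3}V^{2/3}+V\log n,\ \ n^{1/3}S(f_0)+(V\log n)^{3/2}\big\}.$$
*For each $t>0$, with probability at least $1-e^{-t}$, every $g\in\mathcal G$ with $L(g)\le L(f_0)$ satisfies*
$$\mathcal B(g,f_0)\le C(r_n+t).$$
*In particular $E\,\mathcal B(\hat f_n,f_0)\le Cr_n$.*

**Theorem 1.2.** *Let $t>0$ and $R=C(V+t)^{17}$. With probability at least $1-e^{-t}$, for all $\delta\in(0,1]$ and with $\beta=R/(n\delta^2)$,*
$$e^{-\delta}f_0(x+\beta)\le\hat f_n(x)\le e^{\delta}f_0(x-\beta)\qquad\text{for all }x\in[2\beta,1-2\beta].$$

Up to the factor $R$, this is the kind of locally adaptive bound known for monotone regression with independent errors (Dümbgen, 2003; Yang and Barber, 2019), here on the logarithmic scale.

For the first corollary, let $\mathcal F(\omega)$ be the class of nonincreasing spectral densities with $\int f\le e^\omega\inf f$. It contains poles of every integrable order.

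**Corollary 1.3.** *For $n\ge C$ and $4\le\omega\le n/\log^3n$,*
$$c\,n^{1/3}\omega^{2/3}\le\inf_{\check f}\sup_{f_0\in\mathcal F(\omega)}E\,\mathcal B(\check f,f_0)\le\sup_{f_0\in\mathcal F(\omega)}E\,\mathcal B(\hat f_n,f_0)\le C\,n^{1/3}\omega^{2/3},$$
*where the infimum is over all estimators.*

This is the order of the risk in isotonic regression with $n$ independent observations and range $\omega$ (Zhang, 2002). So neither long memory nor leakage changes the order of the risk of $\hat f_n$.

**Corollary 1.4.** *For every $f_0$,*
$$E\int_0^1\min\Big\{1,\log^2\frac{\hat f_n}{f_0}\Big\}\,dx\le C\Big(\frac{S(f_0)}{n^{2/3}}+\frac{V^{35}}n\Big).$$
*The integrand is read as $1$ where either function vanishes.*

We turn to Q3. Let $\tilde f_n$ be the right derivative of the least concave majorant of $x\mapsto\int_0^xn^{-1}|\sum_jX_je^{i\pi js}|^2ds$ on $[0,1]$. This is the estimator of Anevski and Soulier. With $F_0(x)=\int_0^xf_0$, the hypothesis of Balabdaoui et al. becomes
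$$F_0(sx)/F_0(x)\to s^\gamma\quad(x\downarrow0,\ s>0)\quad\text{for some }\gamma\in(0,1].\tag{1.1}$$
Put $\Delta(t)=\int_0^1e^{i\pi ts}ds$. Let $\xi$ be the continuous centred complex Gaussian process with $\xi(-t)=\overline{\xi(t)}$ and
$$E\,\xi(t)\overline{\xi(t')}=\tfrac12\int_{\mathbb R}\Delta(t-s)\overline{\Delta(t'-s)}\,\gamma|s|^{\gamma-1}ds .$$
Up to a constant, $\xi(t)=\int_0^1e^{i\pi ts}dB_H(s)$, where $B_H$ is fractional Brownian motion with $H=1-\gamma/2$. Let $h_\gamma$ be the right derivative of the least concave majorant of $\Xi(t)=\int_0^t|\xi|^2$ on $[0,\infty)$.

**Theorem 1.5.** *Assume (1.1), and let $b_n=nF_0(1/n)$. Then $\tilde f_n(t/n)/b_n\Rightarrow h_\gamma(t)$ in the topology of locally uniform convergence on $[0,\infty)$. In particular*
$$\tilde f_n(0)/b_n\to_d Y_\gamma=\sup_{t>0}\Xi(t)/t .$$
*The variable $Y_\gamma$ is nondegenerate and has a finite exponential moment.*

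So $\tilde f_n(0)$ is inconsistent when $f_0$ is bounded, as in the density case. The limit there has Pareto tails, whereas here the tails are exponential.

**Remark 1.6.** We have not tried to optimize the exponents 17 and 35. We do not obtain a limit law for $\hat f_n$ itself on the scale $1/n$, and we do not address the computation of a global minimizer of $L$.

Section 2 develops the matrix tools. Section 3 proves a substitute for the switching relation, and Section 4 applies the results to long memory. The results above are proved in Appendix A. Appendix B states the published facts that we use.

## 2. Toeplitz matrices with monotone symbols

Write $\ell=\log n$, and let $\lambda_1(g)\ge\dots\ge\lambda_n(g)$ be the eigenvalues of $T(g)$. Identify $p\in\mathbb R^n$ with $p(x)=\sum_jp_je^{i\pi jx}$. These functions form a subspace $\mathcal P$ of $L^2([0,1];\mathbb C)$, which we give the real inner product $\langle a,b\rangle=\mathrm{Re}\int a\bar b$. Put $\|a\|_g^2=\int|a|^2dg$. Then $\|p\|_g^2=p^\top T(g)p$ and $|p(x)|^2\le n\|p\|^2$.

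For an interval $I$ let $M_I=T(1_I)$, and let $M_\theta=M_{[0,\theta]}$. The projection of $1_Ip$ on $\mathcal P$ is $M_Ip$, so
$$\mathrm{dist}(1_Ip,\mathcal P)^2=\|1_Ip-M_Ip\|^2=p^\top(M_I-M_I^2)p.\tag{2.1}$$

For a function $b$ bounded away from $0$ and $\infty$, put
$$A_\varphi=T(b)^{-1/2}T(b\varphi)T(b)^{-1/2},\qquad \nu_b(I)=\operatorname{tr}A_{1_I}.$$
The measure $\nu_b$ is atomless and has mass $n$. It is the leverage, or Christoffel, measure used in sampling theory (see Avron et al., 2019).

Suppose $X\sim N(0,T(b))$. Put $w=T(b)^{-1}X$ and $\zeta(dx)=b|w|^2dx-\nu_b(dx)$. Then $\int\varphi\,d\zeta=Z^\top A_\varphi Z-\operatorname{tr}A_\varphi$, where $Z=T(b)^{-1/2}X$ is standard normal. Since $\|A_\varphi\|\le\|\varphi\|_\infty$, fact (B3) gives
$$\operatorname{tr}A_\varphi^2\le\int\varphi^2d\nu_b,\qquad \log E\,e^{\int\varphi\,d\zeta}\le2\int\varphi^2d\nu_b\quad\text{if }\|\varphi\|_\infty\le\tfrac14 .\tag{2.2}$$
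No condition number appears in (2.2).

**Lemma 2.1.** *Let $0<\theta\le1$ and $j\le n$.*

*(a) If only the first $j$ coordinates of $p$ are nonzero, then $\sup_{[0,\theta]}|p|^2\le40j^2\theta^{-1}\int_0^\theta|p|^2$.*

*(b) If $\theta\le\theta'\le\min\{1,(1+n^{-3}/80)\theta\}$, then $M_{\theta'}\le(1+1/n)M_\theta$.*

*(c) The $j$th largest eigenvalue of $M_\theta$ is at least $(\theta/C)^{2j}$.*

**Proof.** The function $|p|^2$ is a polynomial of degree less than $j$ in $\sin^2(\pi x/2)$. On $[0,\theta]$ this variable covers an interval of length at least $\theta^2$, and its derivative is at most $\pi^2\theta/2$. By (B4), the derivative of $|p|^2$ on $[0,\theta]$ is at most $\pi^2j^2/\theta$ times the maximum of $|p|^2$ there. So $|p|^2$ is at least half that maximum on an interval of length $\theta/(2\pi^2j^2)$. This proves (a), and (a) at $\theta'$ gives (b).

By (B4) again, $\|p\|^2\le(4/\theta^2)^{j-1}\sup_{[0,\theta]}|p|^2$. With (a) and the min–max principle, this gives (c). ∎

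**Lemma 2.2.** *Let $s\ge\ell$, let $m=\lceil Cs\ell\rceil$, and let $I$ be an interval.*

*(a) At least $n|I|-m$ eigenvalues of $M_I$ are $\ge1-e^{-s}$, and at least $n(1-|I|)-m$ are $\le e^{-s}$.*

*(b) If $e^{-s}\le b\le e^s$, then $|\nu_b(I)-n|I||\le m$.*

*(c) If $g\in\mathcal G$ has mass at most $e^s$, then*
$$\lambda_i(g)\ge(1-e^{-s})\,g\big(\tfrac{i+m}n\big)\quad(i\le n-m),\qquad\lambda_i(g)\le g\big(\tfrac{i-m}n\big)+e^{-s}\quad(i>m).$$

*(d) If $g$ is nonincreasing and $e^{-s}\le g\le e^s$, then $|\Lambda(g)-n\int\log g|\le Cs^2\ell$.*

**Proof.** (a) Apply (B1) and (2.1) to $M_\theta$ for both endpoints $\theta$ of $I$. On a subspace of codimension at most $Cs\ell$ we get $\mathrm{dist}(1_Ip,\mathcal P)^2\le\frac12e^{-s}\|p\|^2$. By (2.1), all but $Cs\ell$ eigenvalues of $M_I$ are within $e^{-s}$ of $\{0,1\}$. The eigenvalues lie in $[0,1]$ and sum to $n|I|$, and $ne^{-s}\le1$. This gives both counts.

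(b) The eigenvalues of $A_{1_I}$ lie in $[0,1]$. If $\|1_Ip\|^2\le e^{-3s}\|p\|^2$, then $\|1_Ip\|_b^2\le e^{-s}\|p\|_b^2$, and likewise for the complement of $I$. Use (a) with $3s$ and the min–max principle.

(c) The first bound follows from $T(g)\ge g(\theta)M_\theta$ and (a). For the second, put $\theta=(i-m)/n\ge1/n$. By (a), there is a subspace of dimension $n-i+1$ whose unit vectors satisfy $\int_0^\theta|p|^2\le e^{-2s}/(40n^3)$. By Lemma 2.1(a) they satisfy $|p|^2\le e^{-2s}$ on $[0,\theta]$. Hence $\|p\|_g^2\le g(\theta)+e^{-s}$.

(d) Apply (c) with $3s$ and sum the logarithms. ∎

For the rest of this section and the next, fix $v$ with $10\ell\le v\le10n$. Define
$$E_\pm(g)=\sum_i\big(\pm\log\lambda_i(g)-2v\big)_+,\qquad \mathcal E(g)=E_+(g)+E_-(g).$$
These measure how far the spectrum of $T(g)$ extends outside $[e^{-2v},e^{2v}]$.

**Lemma 2.3.** *If $g\in\mathcal G$, $u\ge0$, $D\in\{1,\dots,n\}$ and $e^{-u/D^2}/(2\pi n)\le\theta_0\le1$, then*
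$$\log g(\theta_0)\le2v+(E_+(g)+2u)/D+CD\ell .$$

**Proof.** We have $E_+(g)\ge D(\log\lambda_D(g)-2v)$. Lemma 2.1(c) gives $\lambda_D(g)\ge g(\theta_0)(\theta_0/C)^{2D}$. ∎

We now cover the whole of $\mathcal G$. A *cell* consists of a positive step function $b$ and disjoint intervals $I_1,\dots,I_k$, called its *blocks*, on each of which $b$ is constant. The *members* of the cell are the functions $be^\eta$, where $\eta=0$ off the blocks and $\eta$ is nonincreasing with values in $[-1/40,0]$ on each block.

**Lemma 2.4.** *Let $0<\varepsilon<1/2$ and $\Omega=v\ell+\ell^3$. There is a countable family of cells, with weights $\Gamma\ge k\ell$ satisfying $\sum e^{-\Gamma}\le1$, such that each $g\in\mathcal G$ can be assigned a cell and a member $g^+$ of it with the following properties.*

*(i) $\Gamma\le C_\varepsilon\Omega+C\varepsilon\,\mathcal E(g)$, where $C_\varepsilon$ depends only on $\varepsilon$.*

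*(ii) $T(g)\le T(g^+)$, and $\lambda_i(g^+)\le\lambda_i(g)\exp\{4/n+\varepsilon(-\log\lambda_i(g)-2v)_+\}$.*

*(iii) The values of $\log b$ on different blocks differ by at least $1/40$. For every interval $\mathcal J\subset\mathbb R$, the blocks with $\log b\in\mathcal J$ have total $\nu_b$-mass at most*
$$\#\{i:\mathrm{dist}(\log\lambda_i(g),\mathcal J)\le1\}+C(v+\mathcal E(g))\ell .$$

**Proof.** Each $g\in\mathcal G$ is a mixture of the uniform laws $U_\theta$ on $[0,\theta]$, with $U_0=\delta_0$. Only $T(g)$ enters the statement, and it lies in a space of dimension $n$. By Carathéodory's theorem we may assume $g=\sum_{i=1}^nc_iU_{\theta_i}$.

Let $u$ be the least integer $\ge2v$ such that all $\lambda_i(g)$ lie in $[e^{-u},e^u]$. Then $g$ has mass at most $e^u$, and $u\le3v+\mathcal E$, where $\mathcal E=\mathcal E(g)$. Put $D=\lceil\varepsilon^{-1}\log(nu)\rceil$ and $\Theta=\{(1+n^{-3}/80)^{-j}:j\ge0\}$. Choose $\theta_0\in\Theta$ with $\frac12\le\pi n\theta_0e^{u/D^2}\le1$.

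*Step 1: simplifying the peak at zero.* For $\|p\|=1$, the function $\theta\mapsto\|p\|^2_{U_\theta}=\int_0^1|p(\theta x)|^2dx$ has $j$th derivative at most $n(\pi n)^j$, by (B4). Make four changes to $g$.

1. By Carathéodory's theorem, keep and reweight at most $6D^2$ of the terms with $\theta_i\le\theta_0$, preserving their moments $\sum c_i\theta_i^j$ for $0\le j<6D^2$. By Taylor's theorem, $T$ changes in norm by at most $2ne^u(\pi n\theta_0)^{6D^2}\le2ne^{-5u}$.
2. Raise every $\theta_i<e^{-7u}$ to $e^{-7u}$. This changes $T$ by at most $\pi n^2e^{-6u}$.
3. Add the constant $e^{-2u}$, which exceeds the sum of these two errors.
4. Extend each step to the next point of $\Theta$, keeping its height.

By Lemma 2.1(b), the result is a nonincreasing step function $g_1$ with
$$T(g)\le T(g_1)\le(1+1/n)^2T(g),\qquad e^{-2u}\le g_1\le2e^{8u},\qquad g_1(\theta_0)\le g(\theta_0)+1 .$$
It has at most $n$ jumps, of which at most $6D^2$ lie in $(0,\theta_0]$.

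*Step 2: rounding the values.* Put $\tau=\exp\{-2v-(\ell+1)/\varepsilon\}$, $t_0=0$ and $t_{j+1}=t_j+1+\lfloor\varepsilon t_j\rfloor$. Define $g^+$ and $b$ as follows.

- On $[0,\theta_0)$, round $g_1$ up to a power of $1+1/n$, and let $b=g^+$ be the result.
- Where $x\ge\theta_0$ and $g_1\le\tau$, round $g_1$ up to one of the values $\tau e^{-t_j}$, and let $b=g^+$ be the result. There $g^+\le e\tau^\varepsilon g_1^{1-\varepsilon}$.
- The blocks are the nonempty sets $\{x\ge\theta_0:\tau e^{(j-1)/40}<g_1\le\tau e^{j/40}\}$, $j\ge1$. On such a set let $g^+=g_1$ and $b=\tau e^{j/40}$.

By (B3),
$$T(g_1)\le T(g^+)\le(1+1/n)T(g_1)+n^{-1}e^{-2v\varepsilon}T(g_1)^{1-\varepsilon},$$
which gives (ii).

The blocks in (iii) form an interval $I$, and $\nu_b(I)\le n|I|+Cu\ell$ by Lemma 2.2(b). Apply Lemma 2.2(c) to $g_1$ with $s=3u$. It shows that all but $Cu\ell$ of the indices with $i/n\in I$ have $\mathrm{dist}(\log\lambda_i(g),\mathcal J)\le1$. This proves (iii).

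*Step 3: counting.* At most $C\varepsilon^{-1}\log u\le CD$ of the values $\tau e^{-t_j}$ occur. The number of blocks is bounded by Lemma 2.3 if $D\le n$, and is at most $n+1\le D$ otherwise. So $b$ has
$$k'\le C(v+D^2+\mathcal E/D)$$
pieces. Given $u$, there are at most $Cn^3u$ choices for each endpoint and $Cnu$ for each value. Hence there are at most $(nu)^{Ck'}$ cells with given $(u,k')$.

Take $\Gamma=Ck'\log(nu)$ with $C$ large. Then $\sum e^{-\Gamma}\le1$ and
$$\Gamma\le Cv\log(nu)+C\varepsilon^{-2}\log^3(nu)+C\varepsilon\mathcal E.$$
Since $\log(nu)\le C\ell+\log(1+\mathcal E/v)$, this gives (i). ∎

Let $\mathsf p_g$ be the density of $N(0,T(g))$, and $E_g$ the corresponding expectation. The next lemma uses the adaptive partition of Birman and Solomjak (1967), made with respect to $\nu_b$.

**Lemma 2.5.** *For a cell put $H=\sum_{j\le k}(1+\nu_b(I_j)^{1/3})$. Its members can be divided into at most $e^{CH}$ classes, each with a centre $g_*$, such that for each class*
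$$\sup_g\mathcal B(g,g_*)\le CH,\qquad E_{g_*}\sup_g(\mathsf p_g/\mathsf p_{g_*})^{3/2}\le e^{CH}.$$

**Proof.** Write $\nu=\nu_b$ and $a_J=\frac1{40}\min\{1,\nu(J)^{-1/2}\}$. Given $g=be^\eta$, bisect each block repeatedly into halves of equal $\nu$-mass. Stop at an interval $J$, called a leaf, as soon as the oscillation of $\eta$ on $J$ is at most $a_J$. This happens at the latest when $\nu(J)\le1$. On each leaf, round $\sup_J\eta$ up to a multiple of $a_J$. Call the result $\eta_*$, with $\eta_*=0$ off the blocks, and put $g_*=be^{\eta_*}$. A class consists of the members with the same leaves and the same $\eta_*$.

Consider a block of mass $\mu$. At depth $d$, at most $\min\{2^d,(\mu2^{-d})^{1/2}\}$ intervals are bisected, because their oscillations sum to at most $1/40$. So the block has at most $C(1+\mu^{1/3})$ leaves, and there are at most $e^{C(1+\mu^{1/3})}$ possible trees.

On the $m_d$ leaves of depth $d$, $\eta_*$ is a monotone sequence with $q_d\le2+(\mu2^{-d})^{1/2}$ possible values. There are at most $\binom{m_d+q_d}{m_d}\le e^{2\sqrt{m_dq_d}}$ such sequences. Moreover
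$$\sum_d\sqrt{m_dq_d}\le C+C\sum_d\min\{(\mu2^d)^{1/4},(\mu2^{-d})^{1/2}\}\le C(1+\mu^{1/3}).$$
Thus there are at most $e^{CH}$ classes, each with at most $CH$ leaves.

Fix a class and write $g=g_*h$. On a leaf $J$, the function $1-h$ is nondecreasing with values in $[0,2a_J]$, and $h=1$ off the leaves. Use $A_\varphi$, $Z$ and $\zeta$ for the weight $g_*$, and note that $\nu_{g_*}\le2\nu$. By (2.2),
$$\operatorname{tr}(A_h-\mathrm{Id})^2\le8\sum_Ja_J^2\nu(J)\le CH,$$
so $\mathcal B(g,g_*)\le CH$. Since $A_h^{-1}\ge2\,\mathrm{Id}-A_h$,
$$2\log\frac{\mathsf p_g}{\mathsf p_{g_*}}\le Z^\top(A_h-\mathrm{Id})Z-\log\det A_h\le\int(h-1)\,d\zeta+CH .$$

Let $d_J$ be the least integer $d\ge0$ with $\nu(J)2^{-d}\le1$. For $d\le d_J$, let $\zeta_{J,d}$ be the largest $|\zeta(J')|$ among the $2^d$ intervals $J'$ obtained by bisecting $J$ a further $d$ times. Put $\zeta_{J,d}=0$ for $d>d_J$. A terminal segment of $J$ is a union of at most one such interval from each generation and a remainder of $\nu$-mass at most $1$. On the remainder, $-\zeta\le\nu_{g_*}\le2$. Integrating over the level sets of $1-h$ gives
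$$\int(h-1)\,d\zeta\le CH+2\sum_d\sum_Ja_J\zeta_{J,d}.$$

For $d\le d_J$ we have $6\cdot2^{d/2}a_J\le1/4$. Sum over the choices of one interval $J'$ and one sign in each leaf, and apply (2.2) to each choice. This yields
$$E_{g_*}\exp\Big(6\cdot2^{d/2}\sum_Ja_J\zeta_{J,d}\Big)\le e^{C(d+1)H}.$$
Hölder's inequality with the weights $2^{-d/2}/4$, whose sum is less than $1$, gives $E_{g_*}\exp(\frac32\sum_{d,J}a_J\zeta_{J,d})\le e^{CH}$. ∎

## 3. An approximate switching relation

The switching relation for the Grenander estimator holds because its criterion can be optimized one level set at a time. We show that $\hat f_n$, after clipping, nearly minimizes a criterion with this property.

Let $f$ be nonincreasing with $e^{-v}\le f\le e^v$, and let $X\sim N(0,T(f))$. Put
$$w=T(f)^{-1}X,\qquad y=f|w|^2/n,\qquad W(g)=n\int_0^1\Big(\log g+\frac{fy}g\Big).$$
Thus $W$ is Whittle's criterion with $fy$ in place of the periodogram. The function $fw$ is the complete Fourier transform of Subba Rao and Yang (2021). It depends on $f$ and is used only in the analysis.

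**Proposition 3.1.** *Let $t>0$ and $N=v+t$, and suppose $CN^{17}\le n$. With probability at least $1-e^{-t}/2$ the following hold.*

*(a) For all intervals $I$ and all $\alpha\in(0,1]$, $\ |n\int_I(y-1)|\le\alpha n|I|+CN^2/\alpha$.*

*(b) Let $g$ minimize $L$ over $\mathcal G$. On $(0,1]$ put $\bar g=\min\{g+e^{-3v},e^{2v}\}$ and $g^\circ=\mathrm{median}(f/e,\bar g,ef)$. For every nonincreasing $g'$ with $e^{-2v}\le g'\le e^{2v}$,*
$$W(g^\circ)+\frac n6\int\Big|\log\frac{\bar g}{g^\circ}\Big|+\frac{\mathcal E(g)}4\le W(g')+CN^{17}.$$

**Proof.** We use three events, each of probability at least $1-e^{-t}/6$. Call an interval a *grid interval* if its endpoints are multiples of $1/n$.

By (2.2), Lemma 2.2(b) and a union bound, $|n\int_I(y-1)|\le C\sqrt{n|I|N}+CN^2$ for all grid intervals. Since $y\ge0$, this extends to all intervals and gives (a). In particular $\|w\|_f^2\le Cn$. It remains to prove (b). Write $E_\pm=E_\pm(g)$.

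*Step 1: small eigenvalues.* For each cell of Lemma 2.4,
$$P(Q(b)\le n)\le e^{1/2}E\,e^{-Q(b)/(2n)}\le e^{1/2}\prod_i\Big(1+\frac{e^{-v}}{n\lambda_i(b)}\Big)^{-1/2}.$$
Our second event is that every cell with $Q(b)\le n$ satisfies
$$\sum_i\log\Big(1+\frac{e^{-v}}{n\lambda_i(b)}\Big)\le2\Gamma+2t+C.$$

Optimality of $g$ among its multiples gives $Q(g)=n$, so its cell has $Q(b)\le n$. If $\lambda_i(g)=e^{-2v-z}$ with $z>0$, Lemma 2.4(ii) gives $\lambda_i(b)\le e^{2-2v-z/2}$, and the $i$th term of the sum is at least $z/2$. Hence $E_-\le4\Gamma+4t+C$. Lemma 2.4(i), with $\varepsilon$ a small absolute constant, now gives
$$E_-\le CN^3+E_+/4.\tag{3.1}$$

Let $G=g+e^{-3v}$, including the atom of $g$. Then $Q(G)\le Q(g)$ and $\Lambda(G)\le\Lambda(g)+E_-+1$. Also $\lambda_i(\bar g)\le\min\{\lambda_i(G),e^{2v}\}$, so $\Lambda(G)\ge\Lambda(\bar g)+E_+$. By Lemma 2.2(d) and (3.1),
$$L(g)\ge n\int\log\bar g+Q(G)+\tfrac34E_+-CN^3.\tag{3.2}$$

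*Step 2: approximating $1_Iw$ by a polynomial.* Put $K=9v$. Let $D\in[N^2,n]$ be a deterministic integer, to be fixed in Step 3.

For a grid interval $I'$ and an integer $s\ge\ell$, consider the span of the eigenvectors of $M_{I'}$ whose eigenvalues are within $e^{-s}$ of $\{0,1\}$. Let $\mathcal S$ consist of the $p$ in this span for which $M_{I'}p$ vanishes to order $2D^2$ at $x=0$. The codimension of $\mathcal S$ is at most $Cs\ell+2D^2$.

Write $w=w_1+w_2$, where $w_1$ is the projection of $w$ on $\mathcal S$ in the norm $\|\cdot\|_f$. Since $w$ is standard Gaussian for this norm, $\|w_2\|_f^2$ is chi-squared with $\operatorname{codim}\mathcal S$ degrees of freedom. Our third event is that $\|w_2\|_f^2\le C(s\ell+D^2)$ for all $I'$ and $s$. Note also that $\|w_1\|^2\le e^v\|w\|_f^2\le Cne^v$.

We claim that for each interval $I\subset(1/n,1]$ on which $G\le2Kf$, there is $p_I\in\mathcal P$ with
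$$\|1_Iw-p_I\|^2_{f+G}\le CN(D^2+NE_+/D).\tag{3.3}$$
Put $u=3v+E_+$, so that $f+G$ has mass at most $e^u$. Put $\theta_0=e^{-u/D^2}/(\pi n)$. By Lemma 2.3, there is an integer $s\le C(DN+E_+/D)$ such that $f+G\le e^{s-2v}$ on $(\theta_0,1]$. Let $I'$ be the largest grid interval in $I$, and take $p_I=M_{I'}w_1$, or $p_I=0$ if there is none.

On $[0,\theta_0]$ we have $1_Iw=0$. There Taylor's theorem and (B4) give
$$|p_I|^2\le(\pi n\theta_0)^{4D^2}n\|w_1\|^2\le Cn^2e^{v-4u},$$
so this region contributes at most $C$ to (3.3). On $(\theta_0,1]$ write
$$1_Iw-p_I=1_{I\setminus I'}w+1_{I'}w_2+(1_{I'}w_1-M_{I'}w_1).$$
The squared norms of the three terms are at most $CKN^2$, $CK(s\ell+D^2)$ and $C$, by (a), the third event and (2.1) respectively. This proves (3.3).

*Step 3: a lower bound for $Q(G)$.* Put $h=\bar g/f$. Then $h\ge e^{-4v}$, and $\log h$ has total variation at most $7v$. Define
$$\Psi(h)=\min\{K,\ 1/h,\ (2/h-1/K)_+\},\qquad\psi=\Psi(h)1_{(1/n,1]} .$$
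Where $\psi>0$ we have $h<2K<e^v$, and therefore $G=\bar g=fh\le2Kf$.

The function $\Psi$ is $K$-Lipschitz in $\log h$, so the supremum and total variation of $\psi$ are at most $CN^2$. By the coarea formula, $\psi$ is a mixture of indicators of the components of its level sets, with total weight at most $CN^2$. Mixing the corresponding $p_I$ gives $p\in\mathcal P$ for which $\rho=p-\psi w$ satisfies
$$\|\rho\|^2_{f+G}\le C_0N^5(D^2+NE_+/D).$$
The absolute constant $C_0$ does not depend on $D$. Take $D=\lceil4C_0N^6\rceil$. The right side is then at most $CN^{17}+E_+/4$.

Since $X^\top p=\langle fw,p\rangle$,
$$\begin{aligned}Q(G)&\ge2\langle fw,p\rangle-\|p\|_G^2\\&=n\int y\,(2\psi-h\psi^2)+2\langle f(1-h\psi)w,\rho\rangle-\|\rho\|_G^2\\&\ge n\int y\,\{2\psi-h\psi^2-(1-h\psi)^2\}-\|\rho\|^2_{f+G}.\end{aligned}$$
Put $q(h)=2\Psi-h\Psi^2-(1-h\Psi)^2$. This function equals $1/h$ on $[1/K,K]$, lies in $[K,2K]$ for $h<1/K$, and lies in $[-1,1]$ for $h>K$. It is $CK$-Lipschitz in $\log h$. By (a), replacing $\psi$ by $\Psi(h)$ on $(0,1/n]$ costs at most $CN^3$. With (3.2) we obtain
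$$L(g)\ge n\int\{\log\bar g+y\,q(h)\}+\tfrac12E_+-CN^{17}.\tag{3.4}$$

*Step 4: clipping.* Put $h^\circ=g^\circ/f$, $z=\log(h/h^\circ)$ and $r=q(h)-1/h^\circ$. Both $z$ and $r$ vanish when $1/e\le h\le e$. Otherwise there are four cases.

- If $h<1/K$, then $r\ge8v$ and $|z|\le4v$.
- If $1/K\le h<1/e$, then $r>0$ and $|z|=\log(1+r/e)$.
- If $e<h\le K$, then $|r|\le z/e$.
- If $h>K$, then $|r|\le2$ and $z\ge3$.

In every case $z+r\ge\max\{|r|/2,|z|/3\}$.

The supremum of $|r|$ and the total variation of $r$ are at most $CN^2$. Apply (a) with $\alpha=1/4$ to the components of the level sets of $r_+$ and $r_-$. This gives $|n\int(y-1)r|\le\frac n4\int|r|+CN^4$. Therefore
$$n\int\{\log\bar g+y\,q(h)\}=W(g^\circ)+n\int(z+yr)\ge W(g^\circ)+\frac n6\int|z|-CN^4.\tag{3.5}$$

Finally,
$$Q(g')=\sup_{p\in\mathcal P}\{2\langle fw,p\rangle-\|p\|^2_{g'}\}\le\int f^2|w|^2/g'.$$
By Lemma 2.2(d), $L(g)\le L(g')\le W(g')+CN^3$. Combining this with (3.1), (3.4) and (3.5) proves (b). ∎

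## 4. Application to long memory

Consider the hypothesis

**(L)** $f_0(x)\ge a(1-x)^q$ on $(0,1)$ for some $a,q>0$.

It places no restriction on the pole at zero. Since $|p(x)|^2\le n\|p\|^2$, we have
$$\lambda_1(f_0)\le n\int f_0,\qquad\lambda_n(f_0)\ge\tfrac12f_0\big(1-\tfrac1{2n}\big).$$
So (L) gives $V=O(\log n)$. Also $|\{f_0\ge e^\sigma\}|\le e^{-\sigma}\int f_0$ and $|\{f_0\le e^\sigma\}|\le(e^\sigma/a)^{1/q}$, so $S(f_0)<\infty$.

**Corollary 4.1.** *Assume (L).*

*(i) $E\,\mathcal B(\hat f_n,f_0)=O(n^{1/3})$ and $E\int\min\{1,\log^2(\hat f_n/f_0)\}=O(n^{-2/3})$.*

*(ii) If (1.1) holds and $c_n\to0$, then the supremum of $|\hat f_n(x)/f_0(x)-1|$ over $n^{-1}\log^{18}n\le x\le c_n$ tends to $0$ in probability.*

*(iii) Suppose $\log f_0$ is a Lipschitz function of $\log x$ on $(0,3/4]$. Then there is $C'$, depending on $f_0$, such that with probability at least $1-1/n$,*
$$\Big|\log\frac{\hat f_n(x)}{f_0(x)}\Big|\le C'\Big(\frac{\log^{17}n}{nx}\Big)^{1/3}\qquad\text{for all }\ \frac{C'\log^{17}n}n\le x\le\frac12 .$$

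**Proof.** Part (i) follows from Theorem 1.1 and Corollary 1.4. For the other parts use Theorem 1.2 with $t=\log n$. In (ii), $f_0$ is regularly varying by the monotone density theorem, and $\beta/x\to0$ uniformly for each fixed $\delta$. In (iii), take $\delta=(R/(nx))^{1/3}\le1/2$, so that $\beta=\delta x$. ∎

Part (iii) covers fractionally integrated noise with memory parameter in $(0,1/2)$. It also covers every finite-variance mixture of AR(1) spectra with nonnegative coefficients, and sums of these. In each case $|xf_0'(x)|\le2f_0(x)$. The moving average of Section 1 is covered as well.

## Appendix A: Proofs for Section 1

In the proofs of Theorems 1.1 and 1.2 and Corollary 1.4, we rescale so that $\lambda_1(f_0)=1$. Then $\int f_0\le1$ and $\lambda_n(f_0)=ne^{-V}$. We take $v=10V$.

**Proof of Theorem 1.1.** The first step is a change of measure of the kind used by Wong and Shen (1995) and Grünwald and Mehta (2019). For a class in Lemma 2.5 let $\Sigma=\sup_g\mathsf p_g/\mathsf p_{g_*}$. By the Cauchy–Schwarz inequality,
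$$E_{f_0}\Big(\frac{\mathsf p_{g_*}\Sigma}{\mathsf p_{f_0}}\Big)^{3/4}\le\Big(\int\sqrt{\mathsf p_{g_*}\mathsf p_{f_0}}\Big)^{1/2}\big(E_{g_*}\Sigma^{3/2}\big)^{1/2}\le e^{-\mathcal B(g_*,f_0)/4+CH}.$$
Apply Markov's inequality and sum over all classes of all cells. With probability at least $1-e^{-t}$, every member $g^+$ of every class satisfies
$$L(g^+)-L(f_0)\ge\tfrac23\mathcal B(g_*,f_0)-C(H+\Gamma+t).$$

Now take any $g\in\mathcal G$, with its cell and member $g^+$, and write $\mathcal B=\mathcal B(g,f_0)$. By (B2), $\mathcal E(g)\le C\mathcal B$. By Lemma 2.4(ii), both $L(g^+)-L(g)$ and $2\mathcal B(g,g^+)$ are at most $\Lambda(g^+)-\Lambda(g)\le4+C\varepsilon\mathcal B$. The triangle inequality in (B2), applied through $g^+$ and $g_*$, and Lemma 2.4(i) give
$$L(g)-L(f_0)\ge\tfrac29\mathcal B-C\varepsilon\mathcal B-C_\varepsilon\Omega-C(H+t).\tag{A.1}$$

It remains to bound $H$. Put $m_*=(v+\mathcal B)\ell$. By (B2), all but $C\mathcal B$ indices satisfy $|\log\lambda_i(g)-\log\lambda_i(f_0)|\le1$.

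By Lemma 2.4(iii), the blocks with $\log b\notin[-V-3,3]$ therefore have total mass at most $Cm_*$. By the inequalities of Hölder and Young, they contribute to $\sum_j\nu_b(I_j)^{1/3}$ at most
$$Ck^{2/3}m_*^{1/3}\le C\Gamma^{2/3}(v+\mathcal B)^{1/3}\le C_\varepsilon\Omega+C\varepsilon^{2/3}\mathcal B .$$

There are at most $CV$ other blocks, and their total mass is at most $n$. So they contribute at most $Cn^{1/3}V^{2/3}$. For a second bound, combine Lemma 2.4(iii) with Lemma 2.2(c) for $f_0$ and $s=2V$. A block with $\log b=\sigma$ then has mass at most $n|\{|\log f_0-\sigma|\le3\}|+Cm_*$. So these blocks also contribute at most
$$Cn^{1/3}S(f_0)+CVm_*^{1/3}\le Cn^{1/3}S(f_0)+C_\varepsilon(V\ell)^{3/2}+\varepsilon\mathcal B .$$

Since $k\le\Gamma$ and $\Omega\le Cr_n$, we get $H\le C_\varepsilon r_n+C\varepsilon^{2/3}\mathcal B$. Taking $\varepsilon$ to be a small absolute constant in (A.1) gives
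$$L(g)-L(f_0)\ge\tfrac19\mathcal B(g,f_0)-C(r_n+t)\qquad\text{for all }g\in\mathcal G,$$
which is the required bound.

For existence, note that the cone of matrices $\int T(U_\theta)\,\mu(d\theta)$, with $\mu$ a finite measure on $[0,1]$, is closed by weak compactness. Its positive definite elements are exactly the $T(g)$ with $g\in\mathcal G$. By the last display, $\{T(g):L(g)\le L(f_0)\}$ is almost surely a compact set of positive definite matrices, so the minimum is attained. This applies in particular to white noise, for which $V=\ell$. Hence the minimum is attained for Lebesgue-almost every $X$, and so almost surely under every $f_0$. ∎

**Proof of Theorem 1.2.** We may assume $R\le n$, since otherwise the range of $x$ is empty.

We first reduce to a bounded density. Replace $f_0$ on $[0,e^{-5V})$ by its average there. By (B4) this changes $T(f_0)$ in norm by at most $\pi n^2e^{-5V}\le e^{-V}/2$. Add the constant $e^{-V}/2$ and call the result $f$. Then
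$$e^{-v}\le f\le e^v,\qquad T(f_0)\le T(f)\le(1+1/n)T(f_0).$$
Hence $\mathsf p_{f_0}\le2\mathsf p_f$, and the event of Proposition 3.1 has probability at least $1-e^{-t}$ under $f_0$. We work on this event. Lemma 2.2(c) with $i=n$ and $s=V$ gives $f_0\ge(n-1)e^{-V}$ on $(0,1-CV\ell/n]$. Thus
$$f_0\le f\le(1+1/n)f_0\qquad\text{on }[1/n,\,1-CV\ell/n].\tag{A.2}$$

Let $\delta\le1/4$ and $\beta=C_1N^{17}/(n\delta^2)$, with $C_1$ large. We claim that
$$e^{-\delta}f(x+\beta)<g^\circ(x)<e^\delta f(x-\beta)\qquad(\beta<x<1-\beta).\tag{A.3}$$

Suppose $g^\circ(x)\ge e^\delta\phi$, where $\phi=f(x-\beta)$. Let $g'$ equal $\min\{g^\circ,\phi e^{\delta/2}\}$ on $[x-\beta,1]$ and $g^\circ$ elsewhere. It is nonincreasing. The sets $I_\sigma=\{x'\ge x-\beta:g^\circ(x')>\phi e^\sigma\}$ are intervals on which $f\le\phi$. They are empty for $\sigma\ge1$, and have length at least $\beta$ for $\sigma<\delta$. Proposition 3.1(a) with $\alpha=\sigma/2$ gives
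$$W(g^\circ)-W(g')=\int_{\delta/2}^1n\int_{I_\sigma}\Big(1-\frac{fy}{\phi e^\sigma}\Big)\,d\sigma\ge\int_{\delta/2}^1\Big(\frac{\sigma n|I_\sigma|}4-\frac{CN^2}\sigma\Big)d\sigma\ge\frac3{32}n\beta\delta^2-CN^3 .$$
Here we used $\delta\ge n^{-1/2}$. This contradicts Proposition 3.1(b).

Suppose instead $g^\circ(x)\le e^{-\delta}\phi$, where now $\phi=f(x+\beta)$. Let $g'$ equal $\max\{g^\circ,\phi e^{-\delta/2}\}$ on $(0,x+\beta]$ and $g^\circ$ elsewhere. Put $I_\sigma=\{x'\le x+\beta:g^\circ(x')<\phi e^{-\sigma}\}$. Then
$$W(g^\circ)-W(g')\ge\int_{\delta/2}^1n\int_{I_\sigma}(e^\sigma y-1)\,d\sigma,$$
and $\alpha=\sigma/4$ leads to the same contradiction. This proves (A.3).

Now let $2\beta<x<1-2\beta$. If $\bar g(x)\ge e^{2\delta}f(x-2\beta)$, then (A.3) gives $\bar g\ge e^\delta g^\circ$ on $[x-\beta,x]$. Hence $n\int|\log(\bar g/g^\circ)|\ge n\beta\delta\ge C_1N^{17}$, which contradicts Proposition 3.1(b) with $g'=g^\circ$. The same argument on $[x,x+\beta]$ gives the lower bound in
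$$e^{-2\delta}f(x+2\beta)<\bar g(x)<e^{2\delta}f(x-2\beta).$$
At such a point $\bar g=\hat f_n+e^{-3v}$, so $(1-1/n)\bar g\le\hat f_n\le\bar g$. Use (A.2), and rename $(4\delta,2\beta)$ as $(\delta,\beta)$. ∎

**Proof of Corollary 1.3.** For $f_0\in\mathcal F(\omega)$ we have $V\le\omega+2\ell$. With $\inf f_0=1$ we also have $|\{f_0\ge e^\sigma\}|\le e^{\omega-\sigma}$, so Hölder's inequality gives $S(f_0)\le C\omega^{2/3}$. The upper bound follows from the first term in $r_n$ when $\omega\ge\ell$, and from the second when $\omega<\ell$.

For the lower bound, put $d=\lfloor\omega/4\rfloor$ and $f_*(x)=|1-e^{i\pi x}/2|^{-2d}$. This function is decreasing, has range ratio $9^d$, and satisfies $(\log f_*)'\le-d$ on $[1/4,3/4]$. Let
$$k=\lfloor c_1n^{1/3}d^{2/3}\rfloor,\qquad\delta=c_1\sqrt{k/n},$$
with $c_1$ small. Fix a smooth nonzero $\varphi$, supported in $(0,1)$, with $0\le\varphi\le1$. For $\sigma\in\{0,1\}^k$ put
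$$h_\sigma(x)=1+\delta\sum_{j=0}^{k-1}\sigma_j\varphi\big(2k(x-\tfrac14)-j\big).$$
Since $|h_\sigma'|\le C\delta k\le d$, each $f_*h_\sigma$ belongs to $\mathcal F(\omega)$. Any two of the covariance matrices agree within a factor $1+\delta$. So their Kullback–Leibler divergence is at most $Cn\delta^2=Cc_1^2k$.

The filter with transfer function $(1-e^{i\pi x}/2)^d$ maps $X$ to $n-d$ consecutive observations with spectral density $h_\sigma$. Such a map cannot decrease Hellinger affinity. Put $\chi=h_\sigma-h_{\sigma'}$ and $\chi_j=\int_0^1\chi\cos(\pi jx)\,dx$. Since $1\le h_\sigma\le2$,
$$\mathcal B(f_*h_\sigma,f_*h_{\sigma'})\ge c\sum_{|j|<n-d}(n-d-|j|)\chi_j^2\ge cn\int\chi^2 .$$
The last step uses Parseval's identity, the bound $\sum_j j^2\chi_j^2\le Ck^2\int\chi^2$, and $k\le c_1n$.

The Varshamov–Gilbert bound now gives $e^{ck}$ of these densities with pairwise losses at least $cn\delta^2$. Since $\sqrt{\mathcal B}$ is a metric, Fano's inequality (Tsybakov, 2009, Chapter 2) bounds the minimax risk below by $cn\delta^2$. This is of order $n^{1/3}\omega^{2/3}$. ∎

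**Proof of Corollary 1.4.** We may assume $CV^{35}\le n$. Take $t=\ell$ in the proof of Theorem 1.2. By Proposition 3.1(b), with probability at least $1-1/n$ all $\log\lambda_i(g)$ lie in $[-u,u]$, where $u=CV^{17}$, for both $g=\hat f_n$ and $g=f_0$.

Apply Lemma 2.2(c) with $s=3u$. For $m+1<i\le n-m$ and $(i-1)/n<x\le i/n$ it gives
$$(1-1/n)\lambda_{i+m}(g)\le g(x)\le(1+1/n)\lambda_{i-m-1}(g).$$
By telescoping, the sum over these $i$ of $\sup_x|\log g(x)-\log\lambda_i(g)|$ is at most $Cmu\le CV^{35}$. There are at most $2m+1$ other indices. Hence, by (B2),
$$n\int\min\{1,\log^2(\hat f_n/f_0)\}\le C\mathcal B(\hat f_n,f_0)+CV^{35}.$$
The exceptional event contributes at most $1/n$ to the risk, and Theorem 1.1 completes the proof. ∎

**Proof of Theorem 1.5.** Put $\xi_n(t)=(nb_n)^{-1/2}\sum_jX_je^{i\pi jt/n}$ and $\Delta_n(t)=n^{-1}\sum_je^{i\pi jt/n}$. As in the low-frequency calculations of Hurvich and Beltrão (1993),
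$$E\,\xi_n(t)\overline{\xi_n(t')}=\frac12\int_{-n}^n\Delta_n(t-s)\overline{\Delta_n(t'-s)}\,\frac{f_0(|s|/n)}{b_n}\,ds .$$
The weight is at most $1$ for $|s|\ge1$, and its integral over $[0,s]$ tends to $s^\gamma$ by (1.1). Summation by parts bounds $|\Delta_n(t)|$ and $|\Delta_n'(t)|$ by $C/(1+|t|)$ for $|t|\le3n/2$. So the covariances converge, and $E|\xi_n'|^2$ is locally bounded. Hence $\xi_n\Rightarrow\xi$ locally uniformly.

Let $\Xi_n(t)=\int_0^{t\wedge n}|\xi_n|^2$. For $t\le n$ this equals $X^\top M_{t/n}X/b_n$. The process $\tilde f_n(t/n)/b_n$ is the derivative of the least concave majorant $\hat\Xi_n$ of $\Xi_n$.

If $0\le\chi\le n$ and $\int\chi=t$, monotonicity gives $\int\chi f_0\le nF_0(t/n)$. Apply this with $\chi=|p|^2$ for a unit vector $p$, and with $\chi=\sum_i\mu_i|p_i|^2$ for the eigenpairs $(\mu_i,p_i)$ of $M_{t/n}$. We obtain
$$\lambda_1(f_0)\le b_n,\qquad E\,\Xi_n(t)\le\frac{F_0(t/n)}{F_0(1/n)},\qquad\operatorname{Var}\Xi_n(t)\le2E\,\Xi_n(t).$$
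Put $y_\gamma=1$ if $\gamma=1$, and $y_\gamma=0$ otherwise. By concavity of $F_0$, for $t\ge j$ we have $E\,\Xi_n(t)/t\le F_0(j/n)/(jF_0(1/n))$, which tends to $j^{\gamma-1}$. Chebyshev's inequality along a fine geometric grid therefore gives
$$\lim_{j\to\infty}\limsup_nP\Big(\sup_{t\ge j}\Xi_n(t)/t>y\Big)=0\qquad(y>y_\gamma).\tag{A.4}$$
In particular $\limsup_{t\to\infty}\Xi(t)/t\le y_\gamma$ almost surely. Equality holds: for $\gamma=1$ this is because $E\,\Xi(t)=t$ and $\operatorname{Var}\Xi(t)\le2t$.

Pass to subsequences, and apply Skorokhod's representation to $\xi_n$ jointly with the suprema in (A.4). Then almost surely
$$\sup_s\{\Xi_n(s)-ys\}\to\Xi^*(y):=\sup_s\{\Xi(s)-ys\}\quad(y>y_\gamma),\qquad\sup_t\Xi_n(t)/t\to Y_\gamma.$$
The least concave majorant of $\Xi$ is $\hat\Xi(t)=\inf_{y>y_\gamma}\{\Xi^*(y)+yt\}$, so $\limsup\hat\Xi_n\le\hat\Xi$. Convergence of chords gives $\liminf\hat\Xi_n\ge\hat\Xi$.

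Since $\Xi$ is continuously differentiable, so is $\hat\Xi$. The derivatives therefore converge at each $t>0$. They also converge at $0$, where they equal $\sup_t\Xi_n(t)/t$ and $Y_\gamma$. Monotone functions with a continuous pointwise limit converge locally uniformly.

Finally, $\sqrt{Y_\gamma}$ is an almost surely finite seminorm of the Gaussian process $\xi$, so Fernique's theorem gives an exponential moment for $Y_\gamma$. It is nondegenerate because $Y_\gamma\ge|\xi(0)|^2$. ∎

## Appendix B: Facts from Matrix Analysis and Approximation Theory

**(B1)** (Karnik, Romberg and Davenport, 2021, Theorem 1.) For $0<\theta<1$ and $0<\epsilon<1/2$, the number of eigenvalues of $M_\theta$ in $(\epsilon,1-\epsilon)$ is at most
$$2\Big\lceil\pi^{-2}\log(4n)\log\frac4{\epsilon(1-\epsilon)}\Big\rceil .$$

**(B2)** As a function of two positive definite matrices, $\sqrt{\mathcal B}$ is a metric (Sra, 2016). For positive definite $A$ and $A'$ with decreasingly ordered eigenvalues, $\det(A+A')\ge\prod_i(\lambda_i(A)+\lambda_i(A'))$ (Fiedler, 1971). Hence
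$$\mathcal B(g,f)\ge\sum_i\log\cosh\Big(\frac{\log\lambda_i(g)-\log\lambda_i(f)}2\Big).$$

**(B3)** (Kadison; Davis and Choi; see Bhatia, 2007, Chapter 2.) Let $\Phi$ be a positive linear map from bounded real functions to symmetric matrices, with $\Phi(1)=\mathrm{Id}$. Then $\Phi(\varphi)^2\le\Phi(\varphi^2)$. Also $\Phi(\varphi^a)\le\Phi(\varphi)^a$ for $\varphi\ge0$ and $0<a<1$.

**(B4)** (Markov, Chebyshev, Bernstein.) Let a polynomial of degree $d$ be bounded by $1$ on $[0,a]$, where $a\le1$. Then its derivative is bounded by $2d^2/a$ there, and the polynomial is bounded by $(4/a)^d$ on $[0,1]$. If a trigonometric polynomial of degree at most $n$ in $\pi x$ is bounded by $1$, then its $j$th derivative is bounded by $(\pi n)^j$.

## References

Anevski, D. and Soulier, P. (2011). Monotone spectral density estimation. *Ann. Statist.* 39, 418–438.

Avron, H., Kapralov, M., Musco, C., Musco, C., Velingker, A. and Zandieh, A. (2019). A universal sampling method for reconstructing signals with simple Fourier transforms. *Proc. STOC.*

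Balabdaoui, F., Jankowski, H., Pavlides, M., Seregin, A. and Wellner, J. (2011). On the Grenander estimator at zero. *Statist. Sinica* 21. arXiv:0902.4453.

Berg, S. and Song, H. (2023). Efficient shape-constrained inference for the autocovariance sequence from a reversible Markov chain. *Ann. Statist.* 51.

Bhatia, R. (2007). *Positive Definite Matrices.* Princeton University Press.

Birgé, L. (1989). The Grenander estimator: a nonasymptotic approach. *Ann. Statist.* 17.

Birman, M. Š. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73.

Dahlhaus, R. (1988). Small sample effects in time series analysis: a new asymptotic theory and a new estimate. *Ann. Statist.* 16.

Dahlhaus, R. (1989). Efficient parameter estimation for self-similar processes. *Ann. Statist.* 17.

Dahlhaus, R. and Polonik, W. (2006). Nonparametric quasi-maximum likelihood estimation for Gaussian locally stationary processes. *Ann. Statist.* 34.

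Dümbgen, L. (2003). Optimal confidence bands for shape-restricted curves. *Bernoulli* 9.

Fiedler, M. (1971). Bounds for the determinant of the sum of Hermitian matrices. *Proc. Amer. Math. Soc.* 30.

Grünwald, P. D. and Mehta, N. A. (2019). A tight excess risk bound via a unified PAC-Bayesian–Rademacher–Shtarkov–MDL complexity. *Proc. ALT.*

Hurvich, C. M. and Beltrão, K. I. (1993). Asymptotics for the low-frequency ordinates of the periodogram of a long-memory time series. *J. Time Ser. Anal.* 14.

Karnik, S., Romberg, J. and Davenport, M. A. (2021). Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences. *Appl. Comput. Harmon. Anal.* 55. arXiv:2006.00427.

Rousseau, J., Chopin, N. and Liseo, B. (2012). Bayesian nonparametric estimation of the spectral density of a long or intermediate memory Gaussian process. *Ann. Statist.* 40.

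Sra, S. (2016). Positive definite matrices and the S-divergence. *Proc. Amer. Math. Soc.* 144. arXiv:1110.1773.

Subba Rao, S. and Yang, J. (2021). Reconciling the Gaussian and Whittle likelihood with an application to estimation in the frequency domain. *Ann. Statist.* 49.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* 23.

Woodroofe, M. and Sun, J. (1993). A penalized maximum likelihood estimate of $f(0+)$ when $f$ is non-increasing. *Statist. Sinica* 3.

Yang, F. and Barber, R. F. (2019). Contraction and uniform convergence of isotonic regression. *Electron. J. Stat.* 13.

Zhang, C.-H. (2002). Risk bounds in isotonic regression. *Ann. Statist.* 30.
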